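\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\hh}{\tfrac12}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}
\title{Bounding $S_n(t)$ by the three-lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n(t)$ be the $n$-th iterated integral of $S(t)=\frac1\pi\arg\zeta(\hh+it)$. Assuming the Riemann hypothesis, Carneiro, Chandee and Milinovich (for $n\le1$) and Carneiro and Chirre (for $n\ge2$) bounded $S_n(t)$ above and below by explicit multiples of $\log t/(\log\log t)^{n+1}$. We give a short proof of these bounds for all $n\ge0$ that uses neither the Guinand--Weil explicit formula nor extremal functions of exponential type. Its main step is an application of Hadamard's three-lines theorem to a M\"obius transform of $\xi'/\xi$. For even $n\ge2$ the proof also lowers the known constants, by a factor of about $\sqrt2$.
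\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of the argument of the Riemann zeta-function, and of its iterated integrals, under the Riemann hypothesis (RH). Its purpose is to derive the main theorem of Carneiro and Chirre \cite[Theorem 1]{CChi} from the maximum principle and a few textbook facts about $\zeta(s)$.

\subsection{Background}
For $t>0$ put $S(t)=\frac1\pi\arg\zeta(\hh+it)$, where the argument starts from the value $0$ at $s=2$ and varies continuously along the polygonal path through $2+it$ to $\hh+it$. At the ordinate of a zero, $S(t)$ is the mean of its two one-sided limits. Let $N(t)$ be the number of zeros with ordinate in $(0,t]$, those with ordinate $t$ having half their multiplicity. The Riemann--von Mangoldt formula \cite[Chapter 15]{Dav} reads
\begin{equation}\label{RvM}
N(t)=\frac{t}{2\pi}\log\frac{t}{2\pi e}+\frac78+S(t)+O\Big(\frac1t\Big).
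\end{equation}
The iterated integrals are $S_0(t)=S(t)$ and
\begin{equation}\label{def_Sn}
S_n(t)=\delta_n+\int_0^tS_{n-1}(\tau)\dd\tau\qquad(n\ge1),
\end{equation}
with the constants of integration
\begin{equation}\label{def_delta}
\delta_{2k-1}=\frac{(-1)^{k-1}}{\pi\,(2k-2)!}\int_0^\infty x^{2k-2}\log\big|\zeta(\hh+x)\big|\dd x,
\qquad
\delta_{2k}=\frac{(-1)^{k-1}}{(2k)!\,2^{2k}}.
\end{equation}
(In \cite{CChi} these are written as multiple integrals, which Fubini's theorem reduces to \eqref{def_delta}.)

\medskip

Littlewood \cite{L} showed in 1924 that RH implies $S_n(t)\ll_n\log t/(\log\log t)^{n+1}$, and later work has dealt with the implied constants. Goldston and Gonek \cite{GG} obtained the constant $1/2$ for $n=0$ by inserting Beurling--Selberg majorants and minorants into the Guinand--Weil explicit formula. By the same general method, Carneiro, Chandee and Milinovich \cite{CCM} reached $1/4$ for $n=0$ (a shorter proof is in \cite{CCM2}), and the lower and upper constants $\pi/24$ and $\pi/48$ for $n=1$.

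\medskip

Carneiro and Chirre \cite{CChi} treated all $n\ge2$, improving on Wakasa \cite{W}. For odd $n$ they used extremal functions supplied by the Gaussian subordination theory of \cite{CLV}. For even $n$ they interpolated between $S_{n-1}$ and $S_{n+1}$, which gave the constant
\begin{equation}\label{old_even}
B_n=\frac{\sqrt2}{\pi\,2^{n+1}}\left[\frac{(1-2^{-n-2})(1-2^{1-n})\,\zeta(n)\,\zeta(n+2)}{1-2^{-n}}\right]^{1/2}
\end{equation}
in both directions. Carneiro, Chirre and Milinovich \cite{CChiM} then carried these bounds into the critical strip and sharpened the error terms. All of these proofs from \cite{GG} onwards, except Wakasa's, combine the explicit formula with extremal functions.

\subsection{Main result}
We prove the following.

\begin{theorem}\label{Thm1}
Assume RH and fix $n\ge0$. As $t\to\infty$,
\begin{equation*}
-\big(C_n^-+o(1)\big)\frac{\log t}{(\log\log t)^{n+1}}\ \le\ S_n(t)\ \le\ \big(C_n^++o(1)\big)\frac{\log t}{(\log\log t)^{n+1}},
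\end{equation*}
where each $o(1)$ is $O_n(\log\log\log t/\log\log t)$ and the constants are as follows.
\begin{itemize}
\item If $n=0$, then $C_0^\pm=\frac14$.
\item If $n\equiv1\pmod4$, then
$$C_n^-=\frac{\zeta(n+1)}{\pi\,2^{n+1}},\qquad C_n^+=\frac{(1-2^{-n})\,\zeta(n+1)}{\pi\,2^{n+1}}.$$
\item If $n\equiv3\pmod4$, then
$$C_n^-=\frac{(1-2^{-n})\,\zeta(n+1)}{\pi\,2^{n+1}},\qquad C_n^+=\frac{\zeta(n+1)}{\pi\,2^{n+1}}.$$
\item If $n\ge2$ is even, then
$$C_n^\pm=\frac{(1-2^{-n-1})\,\zeta(n+1)}{\pi\,2^{n+1}}.$$
\end{itemize}
\end{theorem}

The theorem of Carneiro and Chirre is the same statement with $B_n$ in place of $C_n^\pm$ for even $n\ge2$. It follows from Theorem \ref{Thm1}, because for such $n$
$$\pi\,2^{n+1}C_n^\pm=\sum_{k\ge1\text{ odd}}\frac1{k^{n+1}}\le\frac78\,\zeta(3)<1.06<\sqrt{4/3}<\pi\,2^{n+1}B_n.$$
The last step uses $(1-2^{-n-2})\zeta(n+2)>1$, $\zeta(n)>1$ and $(1-2^{1-n})/(1-2^{-n})\ge2/3$. The ratio $B_n/C_n^\pm$ tends to $\sqrt2$, and it is already close to this value at $n=2$, where $B_2=0.05935\ldots$ and $C_2^\pm=0.04184\ldots$.

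\subsection{Strategy outline}
Let $\xi(s)=(s-1)\pi^{-s/2}\Gamma(\frac s2+1)\zeta(s)$. On RH, $\xi'/\xi$ has positive real part to the right of the critical line, so the function
$$w=\frac{\xi'/\xi-\frac12\log t}{\xi'/\xi+\frac12\log t}$$
has modulus less than $1$ there. Just beyond the line $\re s=1$, near height $t$, the Euler product shows that $|w|$ is at most about $1/\log t$. By the three-lines theorem, $|w|$ is then at most about $(\log t)^{-2x}$ at the point $\hh+x+it$. This confines $\frac{\zeta'}{\zeta}(\hh+x+it)$ to an explicit disc. Now $S_n(t)$ is an integral of the real or imaginary part of this quantity against $x^n$. The leftmost and rightmost points of the disc give the constants for odd $n$, and its radius gives those for even $n\ge2$. The case $n=0$ follows from the case $n=1$ because $N(t)$ is nondecreasing.

\medskip

Several ingredients are borrowed. Interpolating between the critical line and the region of absolute convergence is the idea of Littlewood's proof that RH implies the Lindel\"of hypothesis \cite[Theorem 14.2]{T}, where the Borel--Carath\'eodory and three-circles theorems are applied to $\log\zeta$. The M\"obius transform is the usual device for proving the Borel--Carath\'eodory theorem. The positivity of $\re\xi'/\xi$ is classical: it underlies Selberg's treatment of $S(t)$ (see \cite[Chapter XIV]{T}) and is studied in \cite{Lag}. The integral formula of Section \ref{Sec_rep} is due to Selberg and Fujii (see \cite[Lemmas 1 and 2]{F}), and Section \ref{Sec_zero} follows the interpolation of \cite[Section 4]{CChi} in the one-sided form of \cite[Section 6]{CChiM}. Both are proved in full below.

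\medskip

The closest earlier arguments, and the simplest we know, are in \cite{CChiM} and in the work of Carneiro and Milinovich \cite{CM}. There the explicit formula, applied to extremal approximations of the Poisson kernel, gives bounds for $\re\zeta'/\zeta$ whose main terms are the two real endpoints of our disc \cite[Lemma 5]{CM}. One of these bounds is then integrated horizontally to estimate $\log|\zeta(\hh+it)|$. What we add is Lemma \ref{Key}, which yields the whole disc with no Fourier analysis and no truncated sum over primes. We have not found it in the literature. We consider only $\zeta(s)$, and do not discuss the extension to other $L$-functions in \cite[Section 6]{CChi}.

\section{Representation lemma}\label{Sec_rep}

\begin{lemma}\label{Rep}
Assume RH. If $n\ge1$ and $t>0$, then
\begin{equation*}
S_n(t)=-\frac1{\pi\,n!}\int_0^\infty x^n\,\im\Big\{i^n\,\frac{\zeta'}{\zeta}(\hh+x+it)\Big\}\dd x.
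\end{equation*}
\end{lemma}

\begin{proof}
In the quadrant $\re s>\hh$, $\im s>0$, take the analytic branch of $\log\zeta(s)$ that is $O(2^{-\re s})$ for $\re s\ge2$. It extends continuously to the boundary, apart from logarithmic singularities at $s=1$ and at the zeros. Put $L_0(t)=\log\zeta(\hh+it)$. This function is locally integrable, and $\im L_0(t)=\pi S(t)$ when $t>0$ is not an ordinate. For $n\ge1$ put
$$L_n(t)=\frac{i^n}{(n-1)!}\int_0^\infty x^{n-1}\log\zeta(\hh+x+it)\dd x,$$
which is continuous for $t\ge0$ by dominated convergence. Integration by parts gives, for $t>0$,
\begin{equation}\label{parts}
L_n(t)=-\frac{i^n}{n!}\int_0^\infty x^n\,\frac{\zeta'}{\zeta}(\hh+x+it)\dd x.
\end{equation}
This also holds for $n=0$ if $t$ is not an ordinate. Differentiating the definition of $L_n$ and comparing with \eqref{parts}, we get $L_n'=L_{n-1}$ away from the ordinates. Hence
\begin{equation}\label{rec}
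L_n(t)=L_n(0)+\int_0^tL_{n-1}(\tau)\dd\tau\qquad(n\ge1).
\end{equation}
Because of the simple pole at $s=1$, the boundary value of $\im\log\zeta(\hh+x)$ is $-\pi$ for $0<x<\hh$ and $0$ for $x>\hh$. So $\im L_{2k}(0)=\pi\delta_{2k}$, while $\im L_{2k-1}(0)=\pi\delta_{2k-1}$ directly from \eqref{def_delta}. Induction on $n$, using \eqref{def_Sn} and \eqref{rec}, now gives $\im L_n=\pi S_n$, and the lemma follows from \eqref{parts}.
\end{proof}

\section{Proof of Theorem \ref{Thm1} in the case $n\ge1$}\label{Sec_main}

From now on $t$ is large, and
$$\ell=\log\log t,\qquad a=\frac12+\frac1\ell.$$

\subsection{Preliminaries}
We need four standard facts.

\smallskip

\noindent1. {\it Positivity.} By the Hadamard product for $\xi$ \cite[Chapter 12]{Dav} and RH,
\begin{equation}\label{pos}
\re\frac{\xi'}{\xi}(s)=\sum_\rho\re\frac1{s-\rho}>0\qquad(\re s>\hh),
\end{equation}
where $\rho$ runs over the non-trivial zeros.

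\smallskip

\noindent2. {\it Stirling's formula.} For $\re s\ge\hh$ we have $\frac{\Gamma'}{\Gamma}(\frac s2+1)=\log|s|+O(1)$, and the derivative of $\log|s|$ in the vertical direction is bounded. Therefore, uniformly for $s=\sigma+i(t+y)\ne1$ with $\hh<\sigma\le2$ and $y\in\mathbb R$,
\begin{equation}\label{stirling}
\frac{\xi'}{\xi}(s)-\frac12\log t=\frac{\zeta'}{\zeta}(s)+\frac1{s-1}+O(1+|y|).
\end{equation}

\smallskip

\noindent3. {\it The Euler product.} For $\sigma=\re s>1$,
\begin{equation}\label{euler}
\Big|\frac{\zeta'}{\zeta}(s)\Big|\le-\frac{\zeta'}{\zeta}(\sigma)\ll
\begin{cases}(\sigma-1)^{-1}&\text{if }\sigma\le2,\\ 2^{-\sigma}&\text{if }\sigma\ge2.\end{cases}
\end{equation}

\smallskip

\noindent4. {\it The three-lines theorem} \cite[Theorem 12.8]{R}. Let $g$ be bounded and continuous on the strip $0\le\re z\le b$ and analytic in its interior. If $|g|\le1$ on $\re z=0$ and $|g|\le M$ on $\re z=b$, then $|g(x)|\le M^{x/b}$ for $0\le x\le b$.

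\subsection{The logarithmic derivative}

\begin{lemma}\label{Key}
Assume RH. For each large $t$ there are a number $\lambda=2\ell+O(\log\ell)$ and a continuous function $w:(0,a]\to\mathbb C$ such that, for $0<x\le a$,
\begin{equation*}
\frac{\zeta'}{\zeta}(\hh+x+it)=\frac{w(x)}{1-w(x)}\,\log t+O(1)
\qquad\text{and}\qquad|w(x)|\le e^{-\lambda x}.
\end{equation*}
The implied constants are absolute.
\end{lemma}

\begin{proof}
Set
$$A=\frac12\log t,\qquad F(z)=\frac{\xi'}{\xi}(\hh+it+z),\qquad w(z)=\frac{F(z)-A}{F(z)+A}.$$
By \eqref{pos}, for $\re z>0$ we have $|w(z)|<1$ and $|F(z)+A|\ge A$. Since $F-A=2Aw/(1-w)$, the first assertion is \eqref{stirling} with $y=0$.

The function $w$ is meromorphic in $\mathbb C$ and bounded in $\re z>0$, so it has no pole on the imaginary axis. Thus $g(z)=w(z)/(1+z)$ is analytic, with $|g|\le1$, on the closed half-plane $\re z\ge0$. On the line $z=a+iy$, \eqref{stirling} and \eqref{euler} give
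$$F(z)-A\ll\ell+|y|\ll\ell\,|1+z|.$$
Hence $|g|\le K\ell/\log t$ on this whole line, with an absolute constant $K$. By the three-lines theorem and the inequality $1+x\le e^x$,
$$|w(x)|\le(1+x)\Big(\frac{K\ell}{\log t}\Big)^{x/a}\le e^{-\lambda x}\qquad(0<x\le a),$$
where $\lambda=\big(\ell-\log(K\ell)\big)/a-1=2\ell+O(\log\ell)$.
\end{proof}

\subsection{Conclusion of the proof}\label{Sec_concl}
Write $q(x)=w(x)/(1-w(x))$. In Lemma \ref{Rep}, apply Lemma \ref{Key} for $x\le a$ and \eqref{euler} for $x>a$. This gives
\begin{equation}\label{Sn_q}
S_n(t)=-\frac{\log t}{\pi\,n!}\int_0^ax^n\,\im\{i^nq(x)\}\dd x+O_n(\ell).
\end{equation}
For $0<r<1$, the M\"obius map $w\mapsto w/(1-w)$ sends the disc $|w|\le r$ onto the disc that has the real segment $[-r/(1+r),\,r/(1-r)]$ as a diameter. With $r=e^{-\lambda x}$ we obtain
\begin{equation}\label{disc}
-\frac1{e^{\lambda x}+1}\le\re q(x)\le\frac1{e^{\lambda x}-1},
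\qquad
|\im q(x)|\le\frac12\Big(\frac1{e^{\lambda x}-1}+\frac1{e^{\lambda x}+1}\Big).
\end{equation}
Expanding in powers of $e^{-\lambda x}$ shows that, for $n\ge1$,
$$\frac1{n!}\int_0^\infty\frac{x^n\dd x}{e^{\lambda x}-1}=\frac{\zeta(n+1)}{\lambda^{n+1}},
\qquad
\frac1{n!}\int_0^\infty\frac{x^n\dd x}{e^{\lambda x}+1}=\frac{(1-2^{-n})\,\zeta(n+1)}{\lambda^{n+1}}.$$
Both integrands are positive, so \eqref{disc} yields
\begin{equation}\label{re_int}
-\frac{(1-2^{-n})\,\zeta(n+1)}{\lambda^{n+1}}\le\frac1{n!}\int_0^ax^n\re q(x)\dd x\le\frac{\zeta(n+1)}{\lambda^{n+1}}
\end{equation}
and
\begin{equation}\label{im_int}
\bigg|\frac1{n!}\int_0^ax^n\im q(x)\dd x\bigg|\le\frac{(1-2^{-n-1})\,\zeta(n+1)}{\lambda^{n+1}}.
\end{equation}
The quantity $-\im\{i^nq\}$ equals $-\re q$ if $n\equiv1\pmod 4$, equals $\re q$ if $n\equiv3\pmod4$, and equals $\pm\im q$ if $n$ is even. Moreover,
$$\frac1{\lambda^{n+1}}=\frac{1}{(2\ell)^{n+1}}\Big(1+O_n\Big(\frac{\log\ell}{\ell}\Big)\Big).$$
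Substituting \eqref{re_int} or \eqref{im_int} into \eqref{Sn_q} therefore proves Theorem \ref{Thm1} for every $n\ge1$. \qed

\section{An averaging argument: proof of Theorem \ref{Thm1} in the case $n=0$}\label{Sec_zero}

For $0\le u\le1$ we have $N(t-u)\le N(t)\le N(t+u)$, and so \eqref{RvM} gives
$$S(t-u)-\frac{u}{2\pi}\log t+O(1)\ \le\ S(t)\ \le\ S(t+u)+\frac{u}{2\pi}\log t+O(1).$$
Averaging over $0\le u\le h$, where $0<h\le1$, we find
$$|S(t)|\le\frac1h\max_\pm\big|S_1(t\pm h)-S_1(t)\big|+\frac h{4\pi}\log t+O(1).$$
Since $C_1^-+C_1^+=\frac\pi{24}+\frac\pi{48}=\frac\pi{16}$, the case $n=1$ shows that the maximum is at most $\big(\frac\pi{16}+O(\frac{\log\ell}\ell)\big)\ell^{-2}\log t$. The choice $h=\pi/(2\ell)$ gives
$$|S(t)|\le\Big(\frac18+\frac18+O\Big(\frac{\log\ell}\ell\Big)\Big)\frac{\log t}{\ell},$$
which is the remaining case of Theorem \ref{Thm1}. \qed

\section{Extensions}

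The same argument recovers two related results. Neither is needed for Theorem \ref{Thm1}.

\subsection{A sharper error term}
In \cite{CChiM} the terms $o(1)$ of \cite[Theorem 1]{CChi} were reduced to $O_n(1/\log\log t)$. This also holds in Theorem \ref{Thm1} if we quote the classical consequence of RH that $\frac{\zeta'}{\zeta}(\frac34+i\tau)\ll(\log(|\tau|+3))^{1/2}$ for real $\tau$ \cite[Theorem 14.5]{T}. Together with \eqref{stirling}, it shows that the function $g$ in the proof of Lemma \ref{Key} is $O((\log t)^{-1/2})$ on the line $\re z=\frac14$. The three-lines theorem with $b=\frac14$ then gives $|w(x)|\le e^{-\lambda'x}$ for $0<x\le\frac14$, with $\lambda'=2\ell+O(1)$. For $\frac14\le x\le a$, Lemma \ref{Key} gives $q(x)\ll(\log t)^{-1/3}$, so this range contributes $O_n((\log t)^{2/3})$ to \eqref{Sn_q}. We may therefore use $\lambda'$ instead of $\lambda$ in \S\ref{Sec_concl}, and the relative error there and in Section \ref{Sec_zero} becomes $O_n(1/\ell)$.

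\subsection{The modulus on the critical line}
Assume RH, and let $t$ be large and not an ordinate. By \eqref{parts} with $n=0$, Lemma \ref{Key}, \eqref{euler} and the first inequality in \eqref{disc},
$$\log\big|\zeta(\hh+it)\big|\le\log t\int_0^\infty\frac{{\rm d}x}{e^{\lambda x}+1}+O(\ell)=\Big(\frac{\log2}2+o(1)\Big)\frac{\log t}{\log\log t}.$$
This is the theorem of Chandee and Soundararajan \cite{CS}.

\end{document}
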